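# A short proof of Pukhlikov's theorem on Fano double spaces of index two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pukhlikov proved that on a general Fano double space of index two and dimension $M\ge5$, every structure of a rationally connected fibre space is a pencil of hyperplane sections. We give a short proof, uniform in $M\ge5$, under two explicit conditions on the branch divisor. The main step is to project the self-intersection of a mobile linear system to a $\mathbb Q$-divisor of degree two in $\mathbb P^{M-1}$.

## 1. Introduction

Let $M\ge5$, and let $W=\{f=0\}\subset\mathbb P^M$ be a smooth hypersurface of degree $e=2M-2$. Let $\sigma\colon V\to\mathbb P^M$ be the double cover branched over $W$, and put $H=\sigma^*\mathcal O(1)$. Then
$$\operatorname{Pic}V=\mathbb ZH,\qquad K_V=-2H,\qquad H^M=2.$$
The letter $P$ always denotes a linear subspace of codimension two in $\mathbb P^M$. Let $\pi_P\colon V\dashrightarrow\mathbb P^1$ be $\sigma$ followed by the projection from $P$.

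For $c=1,2$ we impose the following condition.

**(G$_c$)** For every linear subspace $\Lambda\subset\mathbb P^M$ of codimension $c$ and every $p\in\Lambda\cap W$, the Taylor polynomial of order $c+1$ of $f|_\Lambda$ at $p$ is neither zero nor the $(c+1)$-st power of a linear form.

These conditions define a nonempty Zariski open set of hypersurfaces. Indeed, the flags $(p,\Lambda)$ form a projective variety of dimension $M+c(M-c)$. For a fixed flag, the Taylor polynomials of forms of degree $e$ fill a space of dimension $\binom{M+1}{c+1}$, in which the excluded ones form a closed cone of dimension $M-c$. So the bad $f$ form a closed set of codimension at least $\binom{M+1}2-3M+2$ for $c=1$, and at least $\binom{M+1}3-4M+6$ for $c=2$. Both numbers are positive for $M\ge5$.

From now on $W$ satisfies (G$_1$) and (G$_2$).

**Theorem 1** (Pukhlikov). *Let $\lambda\colon Y\to S$ be a surjective morphism of projective varieties with rationally connected general fibre, where $S$ is normal and $0<\dim S<\dim Y$. Let $\chi\colon V\dashrightarrow Y$ be birational. Then $\lambda\circ\chi=\beta\circ\pi_P$ for some $P$ and some isomorphism $\beta\colon\mathbb P^1\to S$.*

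We work over $\mathbb C$. The theorem over any algebraically closed field of characteristic zero follows by the Lefschetz principle.

### Previous proofs

Theorem 1 for general $W$ is the main result of [P1]. The proof there uses:

- a case analysis of space curves of small degree;
- a study of the lines on $V$;
- the $8n^2$-inequality;
- a refined technique of counting multiplicities on resolution graphs.

Dimension five needs separate arguments, and the arXiv version omits the details of one case [P1, §6.3].

The later paper [P2] treats $M\ge8$. It allows quadratic singularities and proves biregular refinements that we do not consider. It shortens the hardest case by assuming that the second fundamental form of $W$ has rank at least four. It still relies on [P1] for centres of codimension two and three and for the $8n^2$-inequality, and on [P4] for the hyperplane sections. I know of no other approach to the theorem.

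### What is new

The contribution is a proof that treats all $M\ge5$ at once and uses none of the four ingredients above. Its only generality assumptions are (G$_1$) and (G$_2$). We deduce Theorem 1 from the following statement.

**Theorem 2.**

(a) *Let $\Sigma\subset|2nH|$, $n>0$, be a mobile linear system. Then $\operatorname{mld}_o(V,\frac1n\Sigma)\ge M-3$ at every point $o\in V$. If $(V,\frac1n\Sigma)$ is not canonical, then $\operatorname{mult}_{\sigma^{-1}(P)}\Sigma>n$ for some $P$.*

(b) *For every $F\in|H|$ and every effective $\mathbb Q$-divisor $\Delta\sim_{\mathbb Q}H|_F$, the pair $(F,\Delta)$ is canonical and log canonical.*

There are two main simplifications.

1. If $Z$ is the self-intersection of $\Sigma$, then $Z/4n^2$ projects to a divisor of degree two. Its singularities are easy to bound, and they control those of $\Sigma$ (Proposition 3). This gives the bound in (a), which excludes all centres of codimension at least four at once.
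2. Every subvariety of $V$ of codimension two and degree less than $e$ is a full preimage under $\sigma$ (Lemma 4). This replaces the case analysis in codimension two.

The overall strategy and the use of secant lines and tangent hyperplanes come from [P1, P2]. The idea of projecting the self-intersection is due to Pukhlikov [P3] and de Fernex–Ein–Mustață [dFEM], who used it for hypersurfaces of index one. Proposition 3 is a version for minimal log discrepancies of the codimension two case of [dFEM, Theorem 1.1]; we prove it directly with resultants. Lemma 8 is due to Cheltsov [Ch], and we include its proof. No result of these papers is assumed.

## 2. Standard facts

We write $A_{X,\Delta}(E)$ for the log discrepancy of a divisor $E$ over $X$, and $A(E)$ when $\Delta=0$. Here $\Delta$ is a $\mathbb Q$-divisor or a multiple of a linear system. A pair is canonical if $A_{X,\Delta}(E)\ge1$ for all exceptional $E$.

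For a closed point $o$, the number $\operatorname{mld}_o(X,\Delta)$ is the infimum of $A_{X,\Delta}(E)$ over all $E$ with centre $o$. It is concave in $\Delta$ and depends only on the analytic germ. For $\dim X\ge 2$, it is nonnegative exactly when the pair is log canonical (lc) at $o$. The germs of pairs used below are all algebraic on an étale neighbourhood.

**(A) Inversion of adjunction.** Let $X$ be normal with hypersurface singularities, and let $\Delta\ge0$ be $\mathbb Q$-Cartier. Let $H_1,\dots,H_k$ be effective Cartier divisors through $o$. Suppose that their scheme-theoretic intersection $T$ has codimension $k$, is klt at $o$, and is not contained in $\operatorname{Supp}\Delta$. If $(T,\Delta|_T)$ is lc at $o$, then so is $(X,\Delta+\sum H_i)$. In particular $\operatorname{mld}_o(X,\Delta)\ge k$. This is [KM, Theorem 5.50], applied $k$ times.

**(B)** If $X$ is smooth at $o$, $\Delta\ge0$ and $\operatorname{mult}_o\Delta\le1$, then $\operatorname{mld}_o(X,\Delta)\ge\dim X-1$. This is (A) for a general smooth curve through $o$.

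**(C)** If $E$ has centre $\Gamma$ and $A_{X,\Delta}(E)<1$, then $\operatorname{mld}_o(X,\Delta)<1+\dim\Gamma$ for general $o\in\Gamma$. Indeed, on a log resolution, blow up a component of the fibre of $E\to\Gamma$ over $o$. The new divisor has log discrepancy $A_{X,\Delta}(E)+\dim\Gamma$.

**(D)** If $C\subset\mathbb P^2$ is a reduced curve of degree $d\ge2$, then $(\mathbb P^2,\frac2dC)$ is lc. Otherwise, for some $a<2/d$, the non-klt locus of $(\mathbb P^2,aC)$ is finite and nonempty. For a general line $L$, the non-klt locus of $(\mathbb P^2,aC+L)$ is then disconnected, although $-(K_{\mathbb P^2}+aC+L)$ is ample. This contradicts the connectedness theorem [KM, 5.48–5.49].

**(E) Semicontinuity** (Varchenko; see [DK, §3]). In a holomorphic family of effective divisors $D_s$ near $0\in\mathbb C^2$, one has $\operatorname{lct}_0D_s\ge\operatorname{lct}_0D_{s_0}$ for all $s$ near $s_0$.

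**(F) Geometry of $V$.** Degrees of cycles on $V$ are taken with respect to $H$. Every effective cycle satisfies $\operatorname{mult}_oZ\le\deg Z$, since the members of $|H|$ through $o$ have finite base locus.

The singular points of $F\in|H|$ are the points over those $p\in W$ for which the tangent hyperplane $T_pW$ equals $\sigma(F)$. The Gauss map of $W$ is finite, so these singularities are isolated. Since $\dim F\ge4$, the variety $F$ is locally factorial by Grothendieck's theorem [CL].

## 3. The projection inequality

Let $X$ be smooth of dimension $N+1\ge3$, and let $\varphi\colon(X,o)\to(\mathbb C^N,0)$ be a germ of a smooth morphism. Let $Z$ be an effective cycle of codimension two whose support does not contain the curve germ $\varphi^{-1}(0)$. Then $\varphi$ is finite on the germ of $Z$ at $o$. We call such a $\varphi$ a *projection for $Z$*. We write $\varphi_*Z$ for the push-forward of this germ, which is a germ of a divisor.

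**Proposition 3.** *Let $D_1,D_2$ be members of a linear system $\Sigma$ on $X$ with no common component. Let $\varphi$ be a projection for $Z=D_1\cdot D_2$. For $n>0$ and $j\ge0$,*
$$\operatorname{mld}_0\Big(\mathbb C^N,\frac1{4n^2}\varphi_*Z\Big)\ge j\quad\Longrightarrow\quad\operatorname{mld}_o\Big(X,\frac1n\Sigma\Big)\ge j .$$

*Proof.* We may assume $o\in\operatorname{Supp}Z$. Identify $(X,o)$ with $(\mathbb C^{N+1},0)$ by coordinates $(u_1,\dots,u_N,t)$ in which $\varphi=u$. Replacing $D_1,D_2$ by general members of their pencil does not change $Z$. They are then defined by Weierstrass polynomials $g_0,g_1\in\mathbb C\{u\}[t]$ of the same degree $r$. The divisor $\varphi_*Z$ is defined by the resultant $\mathcal R=\operatorname{Res}_t(g_0,g_1)$.

Let $E$ be a divisor with centre $o$, and let $v=\operatorname{ord}_E$. Put
$$\mu=\min\{v(g_0),v(g_1)\}\ge\operatorname{ord}_E\Sigma .$$
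Restricting $v$ to $K=\mathbb C(u)$ lowers the transcendence degree of the residue field by at most one. So $v|_K=\kappa\operatorname{ord}_G$ for an integer $\kappa\ge1$ and a divisor $G$ over $\mathbb C^N$ with centre $0$ [KM, Lemma 2.45]. Put $\rho=A(E)-\kappa A(G)$. We claim that
$$\rho>0\qquad\text{and}\qquad\mu^2\le\rho\,v(\mathcal R).\tag{1}$$

This suffices. By hypothesis $v(\mathcal R)\le4n^2\kappa(A(G)-j)$, so
$$\mu\le2n\sqrt{\rho\cdot\kappa(A(G)-j)}\le n\big(\rho+\kappa A(G)-\kappa j\big)\le n\big(A(E)-j\big).$$

To prove (1), we may assume $g_0,g_1\in\mathbb C[u][t]$, because truncating their coefficients at high order changes neither $\mu$ nor $v(\mathcal R)$. Extend $v$ to $\overline K(t)$.

*Step 1: $v(t-\alpha)\le\rho$ for all $\alpha\in\overline K$.* Choose étale coordinates $x_1,\dots,x_N\in K$ near a general point of $G$, with $G=\{x_1=0\}$. Write
$$du_1\wedge\dots\wedge du_N=h\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_N}{x_N}.$$
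Then $v(h)=\kappa A(G)$. Since $d\alpha$ is a combination of the $du_i$,
$$\eta:=du_1\wedge\dots\wedge du_N\wedge dt=h\,(t-\alpha)\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_N}{x_N}\wedge\frac{d(t-\alpha)}{t-\alpha}.$$
On the finite extension $K(\alpha,t)$ of $K(t)$ we have $v=\frac1s\operatorname{ord}_{E'}$, where $E'$ is a divisor with ramification index $s$ over $E$. The ramification formula gives $\operatorname{ord}_{E'}\eta+1=sA(E)$. A wedge product of logarithmic differentials has at most a simple pole along $E'$. Hence $A(E)\ge v(h)+v(t-\alpha)$, as claimed. In particular $\rho\ge v(t)>0$.

*Step 2.* For $0\le i<k$ put $g_i=g_0+i(g_1-g_0)$. These polynomials are monic of degree $r$, and
$$v(g_i)\ge\mu,\qquad \operatorname{Res}(g_i,g_l)=(l-i)^r\,\mathcal R .$$
Their roots $\alpha$ are integral over $\mathbb C[u]$, so $0\le v(t-\alpha)\le\rho$. Let $N_i(\theta)$ be the number of roots $\alpha$ of $g_i$, counted with multiplicity, such that $v(t-\alpha)>\theta$. Then
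$$\int_0^\rho N_i\,d\theta=v(g_i)\ge\mu .$$
For $i\ne l$, summing over the roots $\alpha$ of $g_i$ and $\alpha'$ of $g_l$ gives
$$v(\mathcal R)=\sum v(\alpha-\alpha')\ge\sum\min\{v(t-\alpha),v(t-\alpha')\}=\int_0^\rho N_iN_l\,d\theta .$$
By the Cauchy–Schwarz inequality,
$$k^2\mu^2\le\rho\int_0^\rho\Big(\sum_iN_i\Big)^2d\theta\le\rho\big(k(k-1)\,v(\mathcal R)+kr^2\rho\big).$$
Dividing by $k^2$ and letting $k\to\infty$ proves (1). ∎

## 4. Subvarieties of codimension two

**Lemma 4.** *Let $X\subset\mathbb P^M$ be an irreducible subvariety of codimension two and degree $d<e$. Then $X\not\subset W$, and:*

(i) *each component $\Gamma$ of $X\cap W$ has coefficient $\operatorname{mult}_\Gamma X$ in the cycle $X\cdot W$;*

(ii) *$\sigma^{-1}(X)$ is irreducible, of degree $2d$.*

*Proof.* By the Lefschetz theorem, every divisor on $W$ has degree divisible by $e$. So $X\not\subset W$.

(i) The coefficient is at least $\operatorname{mult}_\Gamma X$. Suppose it is larger. Then $\operatorname{mult}_p(X\cdot W)>\operatorname{mult}_pX$ for general $p\in\Gamma$. Multiplicities multiply when tangent cones meet properly, so
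$$T_pW\text{ contains a component of the embedded tangent cone }C_pX.\tag{2}$$

The pairs $(p,x)$ with $p\in\Gamma$ and $x\in T_pW$ form an irreducible variety. It has a dense open subset $U$ on which (2) holds and $x\notin X\cup C_pX$. Fix $(p,x)\in U$. The condition $x\in T_qW$ is a single equation on $q\in\Gamma$, and $\dim\Gamma=M-3\ge2$. So it holds along an irreducible projective curve $C\subset\Gamma$ through $p$. For general $q\in C$ we have $(q,x)\in U$.

Let $J=\{g=0\}$ be the cone over $X$ with vertex $x$. It is a hypersurface of degree $d'\le d$. Its tangent cone $C_qJ$ contains $C_qX$ and is a cone with vertex $x$. For general $q\in C$, some component of $C_qX$ is a hypersurface in $T_qW$ that misses $x$. Its join with $x$ is all of $T_qW$. Thus $T_qW\subset C_qJ$.

Put $r=\operatorname{mult}_CJ\ge1$. The inclusion just proved says that, for general $q\in C$, the nonzero form
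$$g_q(\xi)=\sum_{|I|=r}\frac{\partial^Ig(q)}{I!}\,\xi^I\qquad\text{is divisible by}\qquad f_q(\xi)=\sum_i\partial_if(q)\,\xi_i .$$
Since $W$ is smooth, $f_q\neq0$ for every $q\in C$. So multiplication by $f_q$ defines a subbundle
$$\operatorname{Sym}^{r-1}\mathbb C^{M+1}\otimes\mathcal O_C(d'-r-e+1)\ \subset\ \operatorname{Sym}^r\mathbb C^{M+1}\otimes\mathcal O_C(d'-r).$$
The section $q\mapsto g_q$ lies in this subbundle generically, hence everywhere. This is impossible, because $d'-r-e+1<0$.

(ii) A general projection to $\mathbb P^{M-1}$ maps $X$ finitely and birationally onto a hypersurface of degree $d$. It sends singular points to singular points. So a partial derivative of the equation of the image defines a hypersurface $W'\subset\mathbb P^M$ of degree $d-1$ that contains $\operatorname{Sing}X$ but not $X$.

If $X\cap W\subset\operatorname{Sing}X$, then (i) gives $X\cdot W\le X\cdot W'$. Then $de\le d(d-1)$, which is false. Hence $X$ is generically smooth along some component $\Gamma$. By (i), a local equation of $W$ vanishes on $X$ to order one along $\Gamma$. It is therefore not a square in $\mathbb C(X)$, which proves (ii). ∎

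Call an irreducible subvariety $B\subset V$ of codimension two *linear* if $\sigma(B)$ is a linear subspace. By Lemma 4, the linear subvarieties are exactly the $\sigma^{-1}(P)$, and they have degree $2$. If $B$ is not linear, then $\deg B\ge4$ by Lemma 4, and $\sigma(B)$ lies in at most one hyperplane.

**Lemma 5.** *The variety $R=\sigma^{-1}(P)$ is normal. If a germ $(R,o)$ is embedded as a Cartier divisor in a normal hypersurface germ $X$, then $\operatorname{mld}_o(X,R)\ge M-3$.*

*Proof.* By Lemma 4(i), the divisor $W|_P$ is reduced, so the double cover $R$ is normal.

A general plane in $P$ through $p=\sigma(o)$ meets $W$ in a reduced curve. By (G$_2$), this curve has at $p$ either multiplicity at most two, or multiplicity three with at least two distinct tangents. So the preimage $T$ of the plane is smooth at $o$, or has a Du Val singularity of type $A$ or $D$. In particular, $T$ is klt at $o$.

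In $X$, the surface $T$ is cut out by $R$ and further Cartier divisors $H_1,\dots,H_{M-4}$. Take a Cartier divisor $H_0\ni o$ not containing $T$, and a small $\varepsilon>0$. By (A), the pair $(X,R+H_1+\dots+H_{M-4}+\varepsilon H_0)$ is lc at $o$. Thus $A_{X,R}(E)>M-4$ for every $E$ with centre $o$. Since $A_{X,R}(E)$ is an integer, the lemma follows. ∎

**Lemma 6.** *Let $Z$ be an effective $\mathbb Q$-cycle of codimension two on $V$, and let $\Gamma\subset V$ be an irreducible subvariety of codimension three. Then $\operatorname{mult}_\Gamma Z\le\frac12\deg Z$.*

*Proof.* We may assume that $Z=B$ is an irreducible subvariety. If $B$ is linear, it is normal, so $\operatorname{mult}_\Gamma B\le1$.

Otherwise $\sigma(B)$ lies in at most one hyperplane. The set $\sigma(\Gamma)\cap W$ has dimension at least $M-4\ge1$, and the Gauss map is finite. So there is $p\in\sigma(\Gamma)\cap W$ such that $F=\sigma^{-1}(T_pW)$ does not contain $B$. The unique point $o$ over $p$ lies on $\Gamma$ and is singular on $F$. Hence
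$$2\operatorname{mult}_\Gamma B\le2\operatorname{mult}_oB\le\operatorname{mult}_o(B\cdot F)\le\deg B.\qquad∎$$

## 5. Mobile linear systems on $V$

Fix $o\in V$ and affine coordinates $z$ on $\mathbb P^M$ centred at $p=\sigma(o)$. Over this chart, $V$ is the hypersurface $y^2=f(z)$ in $\mathbb C^{M+1}$. Let $\mathcal L$ be the vector space of affine-linear maps $\mathbb C^{M+1}\to\mathbb C^{M-1}$ that send $o$ to $0$. We restrict these maps to the germ $(V,o)$.

**Proposition 7.** *Let $Z$ be an effective $\mathbb Q$-cycle of codimension two and degree $2$ on $V$. There is a nonempty subset of $\mathcal L$, open in the classical topology, whose members $\varphi$ are projections for $Z$ and satisfy*
$$\operatorname{mld}_0(\mathbb C^{M-1},\varphi_*Z)\ge M-3 .$$

*Proof.* Let $\tau\colon\mathbb C^M\to\mathbb C^{M-1}$ be a general linear map, and put $\varphi_0=\tau\circ\sigma\in\mathcal L$. This is a projection for $Z$. (When $p\in W$, it is smooth at $o$ because $\ker\tau$ is not tangent to $W$.)

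The cycle $Z$ is a convex combination of the cycles $\frac2{\deg B}B$, where $B$ runs over its components. By concavity, it suffices to prove the bound for each of these cycles and all Zariski general $\varphi$ sufficiently near $\varphi_0$. We may assume $o\in B$.

If $B$ is linear, then $(B,o)$ is a hypersurface germ. A general $\varphi$ embeds it in $\mathbb C^{M-1}$, and Lemma 5 applies.

Suppose that $B$ is not linear. The map $\tau$ is the projection from a general point at infinity. This point lies neither on $\sigma(B)$ nor on a hyperplane containing $\sigma(B)$. So the image of $B$ in $\mathbb P^{M-1}$ is a hypersurface $B'$ of degree $d\ge2$. The global push-forward of $\frac2{\deg B}B$ has degree two, so it equals $\frac2dB'$. For the push-forward of the germ, this gives
$$\frac2{\deg B}\,\varphi_{0*}B\le\frac2d\,B'.$$
A general plane $\Pi\ni0$ meets $B'$ in a reduced curve. By (D), the pair
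$$\Big(\Pi,\ \frac2{\deg B}\,(\varphi_*B)|_\Pi\Big)\tag{3}$$
is lc at $0$ for $\varphi=\varphi_0$.

The map $(b,\varphi)\mapsto(\varphi(b),\varphi)$ is finite on the germ of $B\times\mathcal L$ at $(o,\varphi_0)$. The push-forward of that germ is a holomorphic family of divisors $D_\varphi$, with $D_{\varphi_0}=\varphi_{0*}B$ and $D_\varphi\ge\varphi_*B$ near $0$. By (E), the pair (3) is lc at $0$ for all $\varphi$ near $\varphi_0$. The plane $\Pi$ has codimension $M-3$, so (A) gives the bound. ∎

**Proof of Theorem 2(a).** Let $Z$ be the intersection cycle of two general members of $\Sigma$. It has degree $8n^2$. Proposition 7, applied to $Z/4n^2$, and Proposition 3 give
$$\operatorname{mld}_o\big(V,\tfrac1n\Sigma\big)\ge M-3\qquad\text{for all }o\in V.$$

Suppose that an exceptional divisor with centre $\Gamma$ has log discrepancy less than $1$. By (C), for general $o\in\Gamma$,
$$\operatorname{mld}_o\big(V,\tfrac1n\Sigma\big)<1+\dim\Gamma.\tag{4}$$
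So $\Gamma$ has codimension two or three.

Suppose that the codimension is three. By Lemma 6, $\operatorname{mult}_oZ\le4n^2$. A general projection preserves this multiplicity. Then (B) and Proposition 3 give $\operatorname{mld}_o(V,\frac1n\Sigma)\ge M-2$, contradicting (4).

So the codimension is two, and (4) and (B) give $\operatorname{mult}_\Gamma\Sigma>n$. Hence $n^2\deg\Gamma<\deg Z$, that is, $\deg\Gamma<8\le e$. By Lemma 4, $\Gamma=\sigma^{-1}(X)$ for some $X\not\subset W$.

Assume $\deg X\ge2$. A general plane contains two points of $X\setminus W$ and meets $\sigma(\operatorname{Bs}\Sigma)$ in a finite set. Let $L$ be the line through these two points. The curve $\sigma^{-1}(L)$ contains four points of $\Gamma$, and none of its components lies in a general $D\in\Sigma$. Therefore
$$4n=D\cdot\sigma^{-1}(L)\ge4\operatorname{mult}_\Gamma\Sigma>4n,$$
a contradiction. So $X$ is a linear subspace. ∎

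## 6. Hyperplane sections

At the singular points of a hyperplane section we use one lemma on surfaces.

**Lemma 8** (Cheltsov). *Let $C_1,C_2$ be smooth curves meeting transversally at a point $q$ of a smooth surface $T$. Let $\Delta$ be an effective $\mathbb Q$-divisor containing neither curve, and let $b_1,b_2\ge0$ be rational. Suppose that*
$$\operatorname{mult}_q\Delta\le1,\qquad(\Delta\cdot C_1)_q\le2b_2,\qquad(\Delta\cdot C_2)_q\le2b_1 .$$
*Then every divisor with centre $q$ has nonnegative log discrepancy for $(T,\Delta+(1-b_1)C_1+(1-b_2)C_2)$.*

*Proof.* We use induction on the number of point blow-ups needed to extract the divisor. Put $m=\operatorname{mult}_q\Delta$, so that $m\le\min\{1,2b_1,2b_2\}$. Blow up $q$, and mark strict transforms with $+$. The exceptional curve $C_3$ has log discrepancy $b_3=b_1+b_2-m\ge0$.

At points of $C_3$ outside $C_1^+\cup C_2^+$, the claim follows from (A), since $\Delta^+\cdot C_3=m\le1$. At the point $q'=C_1^+\cap C_3$ we have
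$$\operatorname{mult}_{q'}\Delta^+\le1,\qquad(\Delta^+\cdot C_3)_{q'}\le m\le2b_1,\qquad(\Delta^+\cdot C_1^+)_{q'}\le2b_2-m\le2b_3 .$$
So the induction hypothesis applies there. The point $C_2^+\cap C_3$ is symmetric. ∎

**Proof of Theorem 2(b).** As a cycle on $V$, the divisor $\Delta$ has codimension two and degree $2$. It suffices to prove
$$\operatorname{mld}_o(F,\Delta)\ge M-3\qquad\text{for all }o\in F.\tag{5}$$
Indeed, (5) implies that the pair is lc. By (C), the centre $\Gamma$ of an exceptional divisor with log discrepancy less than $1$ must then have dimension $M-3$. At a general point $o\in\Gamma$, the variety $F$ is smooth, and $\operatorname{mult}_o\Delta\le1$ by Lemma 6. So (B) gives $\operatorname{mld}_o(F,\Delta)\ge M-2$, contradicting (C).

If $F$ is smooth at $o$, a general $\varphi\in\mathcal L$ maps $(F,o)$ isomorphically onto $(\mathbb C^{M-1},0)$. Then (5) is Proposition 7 for $Z=\Delta$.

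Let $o$ be a singular point of $F$, and put $p=\sigma(o)$. By concavity and local factoriality, we may assume $\Delta=\frac2{\deg B}B$ for a prime divisor $B\ni o$. If $B$ is linear, Lemma 5 applies. So assume that $B$ is not linear; then $\deg B\ge4$.

Let $T\subset F$ be the preimage of a general plane in $\sigma(F)$ through $p$. By (A), it suffices to show that $(T,\Delta|_T)$ is lc at $o$. By (G$_1$), the point $o$ is an ordinary double point of $T$. Its blow-up $T^+\to T$ is crepant, with exceptional $(-2)$-curve $E$. Write the pull-back of $\Delta|_T$ as $\Delta^++aE$, where $\Delta^+$ is the strict transform.

The lines through $p$ induce a base point free pencil of curves $C\sim H-E$ on $T^+$. We have
$$C\cdot E=2,\qquad\Delta^+\cdot E=2a,\qquad\Delta^+\cdot C=2-2a .$$
In particular $a\le1$. Fix $q\in E$, and let $C$ be the member of the pencil through $q$. We must show that $(T^+,\Delta^++aE)$ is lc at $q$.

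*Suppose that $\sigma(B)$ is a cone with vertex $p$.* The curve $B|_T$ is reduced by Bertini's theorem, and it lies over lines through $p$. So near $q$ we have $\Delta^+\le\frac2{\deg B}C\le\frac12C$. Thus $(\Delta^+\cdot E)_q\le1$, and $(T^+,\Delta^++E)$ is lc at $q$ by (A).

*Suppose that $\sigma(B)$ is not such a cone.* Among the lines through $p$ in $\sigma(F)$, those contained in $\sigma(B)$ form a family of codimension at least two. Our general plane contains none of them. So $\Delta^+$ and $C$ have no common component, and
$$\operatorname{mult}_q\Delta^+\le\min\{2a,\,2-2a\}\le1 .$$
Now apply Lemma 8 with $C_1=E$, $b_1=1-a$, a general smooth curve $C_2\ni q$, and $b_2=1$. ∎

## 7. Proof of Theorem 1

Let $\Sigma\subset|2nH|$, with $n\in\frac12\mathbb Z_{>0}$, be the mobile system obtained by pulling back a very ample system on $S$ along $\lambda\circ\chi$. We use the Noether–Fano principle in the following form.

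**(NF)** *Let $X$ be a normal projective Gorenstein model of $V$, and let $\Sigma_X$ be the transform of $\Sigma$, assumed Cartier. If $a>0$ and $K_X+a\Sigma_X$ is $\mathbb Q$-linearly equivalent to an effective divisor, then $(X,a\Sigma_X)$ is not canonical.*

To see this, take a resolution $\widetilde X\to X$ on which the map to $Y$ is a morphism. If the pair were canonical, $K_{\widetilde X}+a\Sigma_{\widetilde X}$ would be $\mathbb Q$-linearly equivalent to an effective divisor. Its restriction to a general fibre over $S$ is the canonical class of that fibre. This is impossible, since the fibre is smooth, rationally connected and of positive dimension.

By (NF), the pair $(V,\frac1n\Sigma)$ is not canonical. Theorem 2(a) gives $R=\sigma^{-1}(P)$ with $\nu:=\operatorname{mult}_R\Sigma>n$. Write $P=\{x_0=x_1=0\}$. The blow-up of $R$ is
$$V^+=\{t_0x_1=t_1x_0\}\subset V\times\mathbb P^1 .$$
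The fibres $F$ of $V^+\to\mathbb P^1$ are the members of $|H|$ containing $R$. They have isolated singularities, so the hypersurface $V^+$ is normal. The exceptional divisor $R\times\mathbb P^1$ is prime and has class $H-F$. Hence the strict transform $\Sigma^+$ of $\Sigma$ satisfies
$$K_{V^+}\sim-H-F,\qquad\Sigma^+\subset|mH+\nu F|,\qquad m=2n-\nu<\nu .$$
Restriction to a general fibre shows that $m\ge0$.

Suppose $m>0$. Then $K_{V^+}+\frac1m\Sigma^+\sim_{\mathbb Q}(\frac\nu m-1)F$ is effective. By (NF), there is an exceptional divisor $E$ over $V^+$ such that $A_{V^+,D/m}(E)<1$ for all $D\in\Sigma^+$. There are two cases.

- *The centre of $E$ dominates $\mathbb P^1$.* Fix $D$ and restrict a log resolution to a general fibre $F$. By adjunction, $(F,\frac1mD|_F)$ is not canonical. This contradicts Theorem 2(b).
- *The centre of $E$ lies in a fibre $F$.* Choose $D$ not containing $F$. By Theorem 2(b), $F$ is klt and $(F,\frac1mD|_F)$ is lc. By (A), the pair $(V^+,F+\frac1mD)$ is lc near $F$. So $A_{V^+,D/m}(E)\ge\operatorname{ord}_EF\ge1$, again a contradiction.

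Hence $m=0$, and $\Sigma^+$ is pulled back from $\mathbb P^1$. This means that $\lambda\circ\chi=\beta\circ\pi_P$ for a surjective morphism $\beta\colon\mathbb P^1\to S$. The general fibre of $\lambda$ is irreducible, so $\beta$ is birational. Since $S$ is normal, $\beta$ is an isomorphism. ∎

**Corollary** ([P1]). *The variety $V$ is not rational, and $\operatorname{Bir}V=\operatorname{Aut}V$.*

*Proof.* By Theorem 1, $V$ is not birational to $\mathbb P^{M-2}\times\mathbb P^2$, which fibres over $\mathbb P^2$.

Let $\chi\in\operatorname{Bir}V$. Smooth members of $|H|$ are Fano, hence rationally connected. Theorem 1, applied to general pencils in $|H|$, shows that $\chi$ preserves $|H|$. So $\chi$ covers a linear automorphism of $\mathbb P^M$. It is biregular because $V$ is the normalisation of $\mathbb P^M$ in $\mathbb C(V)$. ∎

## References

[Ch] I. Cheltsov, *Del Pezzo surfaces and local inequalities*, arXiv:1311.5260.

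[CL] F. Call and G. Lyubeznik, *A simple proof of Grothendieck's theorem on the parafactoriality of local rings*, Contemp. Math. **159** (1994), 15–18.

[dFEM] T. de Fernex, L. Ein and M. Mustață, *Bounds for log canonical thresholds with applications to birational rigidity*, Math. Res. Lett. **10** (2003), 219–236; arXiv:math/0212211.

[DK] J.-P. Demailly and J. Kollár, *Semi-continuity of complex singularity exponents and Kähler–Einstein metrics on Fano orbifolds*, Ann. Sci. École Norm. Sup. **34** (2001), 525–556.

[KM] J. Kollár and S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[P1] A. V. Pukhlikov, *Birational geometry of Fano double spaces of index two*, Izv. Math. **74** (2010), 925–991; arXiv:0812.3863. Section numbers refer to the arXiv version.

[P2] A. V. Pukhlikov, *Birational geometry of singular Fano double spaces of index two*, Sb. Math. **212** (2021), 551–566; arXiv:1912.04817.

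[P3] A. V. Pukhlikov, *Birationally rigid Fano hypersurfaces*, Izv. Math. **66** (2002), 1243–1269.

[P4] A. V. Pukhlikov, *Birational geometry of Fano direct products*, Izv. Math. **69** (2005), 1225–1255.
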